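\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[theorem]{Definition}

\newcommand{\Rr}{\mathbb R}
\newcommand{\Cc}{\mathbb C}
\newcommand{\Qq}{\mathbb Q}
\newcommand{\Qb}{\overline{\mathbb Q}}
\newcommand{\Sinf}{\mathbf S}
\newcommand{\Sop}{\mathbf S^{\mathrm{op}}}
\newcommand{\Hil}{\mathbf{Hil}}
\newcommand{\sh}[1]{\mathscr{#1}}
\newcommand{\ul}[1]{\underline{#1}}
\newcommand{\HB}{H_{\mathrm{Bor}}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Herm}{Herm}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dtr}{dtr}
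\DeclareMathOperator{\cone}{cone}
\DeclareMathOperator{\colim}{colim}
\DeclareMathOperator{\hocolim}{hocolim}

\title{Quantum information cohomology and algebraic $K$-theory}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We compute the information cohomology of the structure of all observables on a Hilbert space, with coefficients in functions of density operators, in every positive degree and for every sufficiently large finite dimension. We identify it with the \v Cech cohomology of contextuality, and show that it is dual to the relative term of the Dennis trace, which maps the $K$-theory of positive definite hermitian forms to K\"ahler differentials. For matrices with algebraic entries, it vanishes in even degrees and is dual to an infinite-dimensional eigenspace of $K_n(\Qb)$ in each odd degree $n$. In particular, the polylogarithmic regulators of Borel are information classes. Over the complex numbers the cohomology is nonzero in all degrees, but a cocycle of positive degree that is jointly Borel in the state and the observables is a coboundary. This extends Gleason's theorem to all degrees.
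\end{abstract}

\tableofcontents

\section{Introduction}

Baudot and Bennequin \cite{BB} discovered that the chain rule of information theory is a cocycle equation. Vigneaux \cite{Vig} developed the resulting theory as a derived functor, on a class of information structures that contains both classical and quantum systems, and characterized the entropies of Shannon and Tsallis as its $1$-cocycles. The main promise of this approach is that the other degrees should contain new invariants. Their computation is the first of the open problems listed in \cite{Vig}.

The purpose of this article is to solve that problem for the structure of all quantum observables, in a stable range of dimensions. New classes do exist, in arbitrarily high degrees, and they come from algebraic $K$-theory.

\subsection{Entropy, polylogarithms and contextuality}

The functional equation of entropy appeared in the work of Cathelineau \cite{Cat} on the homology of $SL_2$ with adjoint coefficients. There it is an infinitesimal form of the equation of the dilogarithm, tied to K\"ahler differentials. This and related observations led to the conjecture that higher information classes are polylogarithms; see \cite{BB} and \cite[Sec.~2.1]{Bau}. For classical variables, general structural results were obtained by Dub\'e \cite{Dub}, and Lazovskiy, Kazantsev and Stasenko \cite{LKS} recently constructed nonzero classes of degree $n$ for a system of exactly $n$ variables. In the quantum case, \cite{BB} treats unitarily invariant cochains in degrees $0$ and $1$. Shannon entropy is then a coboundary, because it measures the decrease of von Neumann entropy under conditioning. We know of no earlier computation of the higher quantum groups.

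A second question raised in \cite{Vig} is whether information cohomology is related to the cohomology of contextuality of Abramsky, Mansfield and Barbosa \cite{AMB}. The latter is the \v Cech cohomology of a cover by maximal contexts, with coefficients in linear combinations of outcomes. For the cover formed by all quantum contexts, a global section is a finitely additive signed measure on projections. Gleason's theorem \cite{Gle} describes the positive ones, cf.\ \cite{DF}. Related cohomologies of effect algebras were introduced by Roumen \cite{Rou}. Contexts have also been connected with the group $K_0$ of operator algebras \cite{dSB} and, for Pauli observables, with topological $K$-theory \cite{OS}. The groups that we find are those of higher \emph{algebraic} $K$-theory.

\subsection{Quantum observables and their functionals}

Fix a real closed field $R\subset\Rr$ and set $k=R(i)\subset\Cc$. The main examples are $k=\Cc$ and $k=\Qb$. A \emph{Hilbert space} $V$ is a finite-dimensional $k$-vector space with a positive definite hermitian form, linear in the first variable. Orthonormal bases exist and the spectral theorem holds.

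An \emph{observable}, or \emph{context}, is a set $X$ of nonzero, mutually orthogonal projections of $V$ with sum $1$. We write $X\to Y$ when $X$ refines $Y$. This defines the information structure $\Sinf=\mathbf{DSD}(V)$ of \cite[Sec.~2.3]{Vig}, whose functor of outcomes $\sh E$ sends $X$ to the set $X$. The joint measurement $XY$ exists when $X$ and $Y$ commute. Let $\sh A_X$ be the real algebra of the monoid $\{Y: X\to Y\}$.

Following \cite{BB}, let $\sh Q_X$ be the set of density operators that commute with $X$. An arrow $X\to Y$ gives an inclusion $\sh Q_X\subset \sh Q_Y$. For $\alpha>0$, let $\sh F_\alpha(X)$ be the space of real functions on $\sh Q_X$. We extend them to positive semidefinite operators by $f(\lambda\rho)=\lambda^\alpha f(\rho)$, for $\lambda\geq0$ in $R$. Averaged conditioning then reads
\begin{equation}
(Y.f)(\rho)=\sum_{P\in Y}f(P\rho),
\end{equation}
and makes $\sh F_\alpha$ a presheaf of $\sh A$-modules. If $k$ is countable, all these functions are measurable. In general we impose no regularity for the moment.

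\begin{defi}
The \emph{quantum information cohomology} of $V$ is $H^\bullet(\Sinf,\sh F_\alpha)=\Ext^\bullet_{\sh A}(\Rr_\Sinf,\sh F_\alpha)$, where $\Rr_\Sinf$ is the trivial module.
\end{defi}

By \cite[Sec.~3]{Vig}, it is computed by the following complex. An $n$-cochain is a real function $f[X_1|\dots|X_n](\rho)$ of $n$ observables and a density operator, all commuting with each other, and
\begin{multline}\label{eq:delta}
\delta f[X_1|\dots|X_{n+1}]=X_1.f[X_2|\dots|X_{n+1}]+\sum_{j=1}^n(-1)^jf[X_1|\dots|X_jX_{j+1}|\dots|X_{n+1}]\\+(-1)^{n+1}f[X_1|\dots|X_n].
\end{multline}

\subsection{$K$-theoretic characterization of the higher classes}

A rational function on the outcomes of $X$ can be pulled back to any refinement of $X$. Thus $X\mapsto\Qq^X$ is a functor on $\Sop$. We denote its derived colimits by
\[
G_n(V):=H_n(\Sop;\,X\mapsto\Qq^X).
\]
The dual functor $\Rr[\sh E]$ consists of signed measures on outcomes, with marginalization.

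\begin{theorem}\label{thm:context}
For all $V$, $\alpha>0$ and $n\geq0$,
\[
H^n(\Sinf,\sh F_\alpha)\cong{\lim}^n_{\Sinf}\,\Rr[\sh E]\cong\Hom_\Qq(G_n(V),\Rr).
\]
The middle group is the \v Cech cohomology of $\Rr[\sh E]$ for the cover of $\Sinf$ by maximal contexts.
\end{theorem}

Let $U(k)=\bigcup_mU_m(k)$ be the union of the unitary groups of the spaces $k^m$, regarded as a discrete group. For $n\geq1$ set
\[
K^U_n(k):=\pi_n(BU(k)^+)\otimes\Qq .
\]
This is the space of primitive elements in $H_n(U(k);\Qq)$. Let $\Omega^n_k$ denote the K\"ahler $n$-forms of $k$ over $\Qq$, so that $\Omega^n_k=\Omega^n_R\oplus i\Omega^n_R$. The \emph{Dennis trace} $\dtr:K_n^U(k)\to\Omega^n_k$ is induced by
\begin{equation}\label{eq:dennis}
[g_1|\dots|g_n]\mapsto\tr\big((g_1\cdots g_n)^{-1}\,dg_1\wedge\dots\wedge dg_n\big),
\end{equation}
see \cite[Sec.~8.4]{Lod}. Our main result is the following.

\begin{theorem}\label{thm:main}
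Let $n\geq1$ and $\dim V\geq100\cdot3^n$. There is an exact sequence, natural in $V$ and $k$,
\[
K^U_{n+1}(k)\xrightarrow{\ \dtr\ }i^{n+1}\Omega_R^{n+1}\longrightarrow G_n(V)\longrightarrow K_n^U(k)\xrightarrow{\ \dtr\ }i^n\Omega^n_R .
\]
\end{theorem}

Let $\theta$ be the involution of Quillen's group $K_n(k)$ induced by $g\mapsto(g^*)^{-1}$.

\begin{cor}\label{cor:main}
Let $n\geq1$ and $\dim V\geq100\cdot3^n$.
\begin{enumerate}
\item If $k=\Qb$, then
\[
H^n(\Sinf,\sh F_\alpha)\cong\Hom_\Qq\big((K_n(\Qb)\otimes\Qq)^\theta,\Rr\big).
\]
This space is zero for even $n$ and infinite-dimensional for odd $n$. For odd $n\geq3$, the classes given by the Borel regulators of the embeddings $\Qb\to\Cc$ separate the elements of $G_n(V)$.
\item If $k=\Cc$, then $H^n(\Sinf,\sh F_\alpha)$ is infinite-dimensional for every such $n$. Every class over $\Qb$ is the restriction of a class over $\Cc$.
\end{enumerate}
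\end{cor}

The Borel regulator in degree $2m-1$ is represented by the Grassmannian $m$-logarithm \cite{Gon}; in degree $3$ it is given by the Bloch--Wigner dilogarithm. In this precise sense, the conjectured polylogarithmic classes exist in the quantum theory. Section \ref{sec:det} writes the first of them explicitly, as a new solution of the chain rule. Section \ref{sec:meas} shows that they all persist when the algebraic observables act on the measurable functions of \emph{all} complex states.

These classes depend on the observables in an arithmetic way, and this is unavoidable. For $k=\Cc$, let $\HB^n(\Sinf,\sh F_\alpha)$ be the cohomology of the cochains that are Borel functions of $(X_1,\dots,X_n,\rho)$.

\begin{theorem}\label{thm:borel}
Let $k=\Cc$, $n\geq0$ and $\dim V\geq100\cdot3^n$. If $n\geq1$, then $\HB^n(\Sinf,\sh F_\alpha)=0$. If $n=0$, this group consists of the functions $\rho\mapsto\tr(a\rho^\alpha)$ with $a$ hermitian.
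\end{theorem}

The case $n=0$ is a form of Gleason's theorem. Both Theorem \ref{thm:main} and Theorem \ref{thm:borel} follow from a homological version of that theorem, proved in Section \ref{sec:gleason}: the difference between projections under orthogonal sum and hermitian operators under addition is, in a range of degrees, independent of $V$. It can therefore be computed after taking the homotopy colimit over all $V$. In this colimit projections become $K$-theory and hermitian operators become differential forms.

Several tools are borrowed. We use $\Gamma$-spaces \cite{Seg} and $\Gamma$-modules \cite{Pir}, reviewed in the appendix. The use of functor homology over a category of isometries comes from Djament and Vespa \cite{DV}, and Proposition \ref{prop:forms} is a positive definite analogue of computations in \cite{Dja}. Step 1 in the proof of Theorem \ref{thm:vanish} is a form of Putman's central stability \cite{Put}. The use of the central element $-1$ is familiar from scissors congruence \cite{DS}, and the splitting into even and odd parts from the theory of orthogonally additive functions \cite{GS}.

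\section{Information cohomology via contexts}\label{sec:contexts}

In this section we eliminate the states from the problem. The point is that all the data in a cochain commute, so that they lie in a smallest context.

\subsection{Homology of categories}

Chain complexes are nonnegatively graded and, unless otherwise stated, rational. If $F$ is a functor from a small category $\mathbf C$ to chain complexes, $\hocolim_{\mathbf C}F$ is the total complex of the simplicial object $p\mapsto\bigoplus_{c_0\leftarrow\dots\leftarrow c_p}F(c_p)$. For $F$ concentrated in degree $0$, its homology groups $H_p(\mathbf C;F)$ are the derived functors of the colimit. In general there is a spectral sequence
\begin{equation}\label{eq:ss}
E^2_{pq}=H_p(\mathbf C;H_qF)\Longrightarrow H_{p+q}(\hocolim_{\mathbf C}F).
\end{equation}
The functors $\Qq[\mathbf C(c,-)]$, called representable, are projective. If all the terms of $F$ are projective, then $\hocolim F\to\colim F$ is a quasi-isomorphism.

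\subsection{Relation with contextuality}

\begin{proof}[Proof of Theorem \ref{thm:context}]
The complex \eqref{eq:delta} is dual to a real chain complex $I$, where $I_n$ has as basis the commuting tuples $(\rho;X_1,\dots,X_n)$. For a context $Z$, let $I(Z)$ be the subcomplex spanned by the tuples such that $Z$ refines each $X_j$ and $\rho$ is a linear combination of the projections in $Z$. A tuple belongs to $I(Z)$ exactly when $Z$ refines the joint measurement of $X_1,\dots,X_n$ and the spectral decomposition of $\rho$. Hence $Z\mapsto I_n(Z)$ is a sum of representable functors on $\Sop$, with colimit $I_n$, and $\hocolim_ZI(Z)\to I$ is a quasi-isomorphism.

The complex $I(Z)$ is the bar complex that computes $\Tor^{\sh A_Z}_\bullet(I_0(Z),\Rr)$. Here $Y.[\rho]=\sum_{P\in Y}[P\rho]$, with the convention $[\lambda\rho]=\lambda^\alpha[\rho]$. Since $YZ=Z$ for every $Y$ in the monoid, the trivial module is the summand $Z\sh A_Z$ of $\sh A_Z$, and is projective. So the homology of $I(Z)$ is $Z.I_0(Z)$, in degree $0$. This space has the basis $([P])_{P\in Z}$. In other words,
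\begin{equation}\label{eq:aug}
I(Z)\to\Rr^Z,\qquad\Big[\sum_{P\in Z}\lambda_PP\Big]\mapsto(\lambda_P^\alpha)_{P\in Z},
\end{equation}
is a quasi-isomorphism. It is compatible with refinements. Therefore $H_n(I)\cong G_n(V)\otimes\Rr$, and both isomorphisms follow by duality.

Finally, every context is refined by a maximal one, and finitely many contexts have a finest common coarsening. So the \v Cech complex of the representable functors attached to the maximal contexts is a projective resolution of the constant functor on $\Sinf$. This gives the last assertion.
\end{proof}

\subsection{Projective measurements}

We use the notation of the appendix. For a finite set $T$, put $T_+=T\sqcup\{*\}$. Let $M(V)(T_+)$ be the set of families $(P_t)_{t\in T_+}$ of mutually orthogonal projections, possibly zero, with sum $1$. Pointed maps act by summing over fibers, so $M(V)$ is a $\Gamma$-set. A family is determined by its members indexed by $T$.

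\begin{prop}\label{prop:M}
$H_n(\Xi M(V))\cong G_n(V)$ for all $n$.
\end{prop}
\begin{proof}
The families made of sums of projections in $Z$ form a sub-$\Gamma$-set $M_Z$, with $M_Z(T_+)=(T_+)^Z$. Each family lies in a smallest $M_Z$, so $\hocolim_Z\Xi M_Z\to\Xi M(V)$ is a quasi-isomorphism as before. By ($\Gamma$3) and ($\Gamma$4), the map $\Xi M_Z\to\Qq^Z$ that sends a projection to its indicator function is a quasi-isomorphism too.
\end{proof}

\subsection{Digression: Measurable functionals}\label{sec:meas}

Suppose that $k$ is countable. Let $\sh F^\Cc_\alpha(X)$ be the space of Borel functions of the density operators on $V\otimes_k\Cc$ that commute with $X$. This is again an $\sh A$-module on $\Sinf$.

\begin{prop}
The restriction $H^\bullet(\Sinf,\sh F^\Cc_\alpha)\to H^\bullet(\Sinf,\sh F_\alpha)$ is split surjective.
\end{prop}
\begin{proof}
For a projection $P$ of $V\otimes_k\Cc$, let $\widehat P$ be the smallest projection defined over $k$ with $P\leq\widehat P$. The map $P\mapsto\widehat P$ is Borel, with countable range. If $P$ commutes with $Y\in\Sinf$, then $\widehat P=\sum_{E\in Y}\widehat{EP}$ and $\widehat{EP}\leq E$. So $\widehat P$ commutes with $Y$, and $\widehat{EP}=E\widehat P$. Writing $\rho=\sum_\lambda\lambda P_\lambda$ for the spectral decomposition, we deduce that
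\[
(sf)(\rho)=\sum_{\lambda>0}\lambda^\alpha f(\widehat{P_\lambda})
\]
defines a morphism of $\sh A$-modules $s:\sh F_\alpha\to\sh F^\Cc_\alpha$. Its composite with the restriction is dual to the endomorphism of $I$ given by $[\rho]\mapsto\sum\lambda^\alpha[P_\lambda]$. This endomorphism preserves each $I(Z)$ and commutes with \eqref{eq:aug}, so it induces the identity in homology.
\end{proof}

\section{A homological Gleason theorem}\label{sec:gleason}

Let $\Hil$ be the category of Hilbert spaces over $k$ and linear isometries, not necessarily surjective. We replace it by a skeleton when forming colimits. An isometry $g$ acts on operators by $a\mapsto gag^*$. This makes functors on $\Hil$ out of the space $\Herm(V)$ of hermitian operators and out of $M(V)$, where $g$ acts on the projections indexed by $T$. Projections are hermitian, so we can form
\[
C(V):=\cone\big(\Xi M(V)\to\Xi\ul{\Herm(V)}\big).
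\]
Our aim is to prove that the homology of $C(V)$ stabilizes.

\subsection{Functors on Hilbert spaces}

\begin{lem}\label{lem:functors}
Let $F$ be a functor from $\Hil$ to rational vector spaces.
\begin{enumerate}
\item If $F(V)=0$ whenever $\dim V$ is large, then $H_\bullet(\Hil;F)=0$.
\item If $F(V)=V$, then $H_\bullet(\Hil;F)=0$.
\item If $F$ inverts all isometries between spaces of dimension $\geq d$, then $H_p(\Hil;F)=0$ for $p>0$, and $F(V)\cong H_0(\Hil;F)$ for $\dim V\geq d$.
\end{enumerate}
\end{lem}
\begin{proof}
Let $\Phi$ be an endofunctor of $\Hil$ and $\eta:\mathrm{id}\to\Phi$ a natural transformation. The composite
\[
H_\bullet(\Hil;F)\xrightarrow{F\eta}H_\bullet(\Hil;F\Phi)\to H_\bullet(\Hil;F)
\]
is the identity, being an endomorphism of a universal $\delta$-functor that is the identity in degree $0$. Taking $\Phi(V)=V\oplus k^d$ gives (1). Taking $\Phi=\mathrm{id}$ and $\eta=-1$ gives (2).

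For (3), let $\dim V\geq d$ and $g\in U(V)$. The map $g\oplus1$ fixes the second summand of $V\oplus V$, so it acts trivially on $F(V\oplus V)$. Hence $g$ acts trivially on $F(V)$. As $U(V)$ is transitive on the isometries $W\to V$, they all induce the same map. We obtain a morphism from $F$ to a constant functor, whose kernel and cokernel satisfy (1). Constant functors are projective, because $0$ is an initial object.
\end{proof}

We shall also use the following remark repeatedly. A positive semidefinite $T\times T$ matrix is the Gram matrix of a spanning family in some Hilbert space $E$, with $\dim E\leq|T|$. The families in $W$ with this Gram matrix correspond to the isometries $E\to W$. Thus, naturally in $W$,
\begin{equation}\label{eq:gram}
W^T=\coprod_{\text{Gram matrices}}\Hil(E,W).
\end{equation}

\subsection{Adding one dimension}

Let $V'=V\oplus ke$, where $e$ is a unit vector orthogonal to $V$. Let $N(V)(T_+)$ be the set of families $(v_t)_{t\in T_+}$ of mutually orthogonal vectors in $V'$ with sum $e$. Omitting $v_*$, these are the solutions of
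\begin{equation}\label{eq:N}
\langle v_s,v_t\rangle=\delta_{st}\langle v_s,e\rangle\qquad(s,t\in T).
\end{equation}
So $N(V)$ is a sub-$\Gamma$-set of $\ul{A(V)}$, where $A(V):=V\oplus Re$. Put
\[
D(V):=\cone\big(\Xi N(V)\to\Xi\ul{A(V)}\big).
\]

\begin{prop}\label{prop:step}
Evaluation at $e$ induces a quasi-isomorphism $C(V')/C(V)\to D(V)$.
\end{prop}
\begin{proof}
The map $a\mapsto ae$ identifies $\Herm(V')/\Herm(V)$ with $A(V)$. In view of Lemma \ref{lem:convex}, it remains to prove that $\Xi M(V')/\Xi M(V)\to\Xi N(V)$ is a quasi-isomorphism.

Filter the $\Gamma$-modules $\Qq[M(V')]$ and $\Qq[N(V)]$ by the number $m$ of indices $t\in T$ such that $v_t=P_te$ is nonzero. The filtrations are finite, and their terms $m=0$ are $\Qq[M(V)]$ and $\Qq$. A pointed map either lowers $m$ or preserves both $v_*$ and the set $\sigma$ of the other nonzero vectors. So the $m$-th graded pieces split according to $\sigma$.

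For $N(V)$, the summand of $\sigma$ is the $\Gamma$-module $J$ that sends $T_+$ to the span of the injections $\sigma\to T$. The families $(P_t)$ above $(v_t)$ are obtained by adding to the spaces $kv_t$ an arbitrary orthogonal decomposition, indexed by $T_+$, of $W=(\sigma\cup\{v_*\})^\perp$. So the summand of $\sigma$ for $M(V')$ is $J\otimes\Qq[M(W)]$. It maps onto $J$ with kernel isomorphic to $J\otimes\widetilde\Qq[M(W)]$. For $m\geq1$ both factors are reduced, and the kernel is acyclic by ($\Gamma$3).
\end{proof}

\subsection{Coinvariants}

For $\varepsilon\in\{0,1\}$, consider the complex of functors $D^\varepsilon(W):=D(k^\varepsilon\oplus W)$. Passing to the colimit over $W$ turns the quadratic equations \eqref{eq:N} into convex inequalities.

\begin{prop}\label{prop:coinv}
The functor $D^\varepsilon_j$ is a direct summand of a sum of functors $\Qq[\Hil(E,-)]$ with $\dim E\leq j+1$. The complex $\hocolim_{\Hil}D^\varepsilon$ is acyclic.
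\end{prop}
\begin{proof}
Write a vector of $A(k^\varepsilon\oplus W)$ as $a+w$, with $a\in A(k^\varepsilon)$ and $w\in W$. Equation \eqref{eq:N} says that the Gram matrix of $(w_t)$ is $(\delta_{st}\langle a_s,e\rangle-\langle a_s,a_t\rangle)_{s,t}$. The first assertion now follows from \eqref{eq:gram} and ($\Gamma$1). It allows us to replace the homotopy colimit by the colimit.

By \eqref{eq:gram}, the colimit of $N(k^\varepsilon\oplus-)$ is the sub-$\Gamma$-set $Y\subset\ul{A(k^\varepsilon)}$ of families $(a_t)$ for which this matrix is positive semidefinite:
\[
\Big\|\sum_t\xi_ta_t\Big\|^2\leq\sum_t|\xi_t|^2\langle a_t,e\rangle\qquad\text{for all }\xi\in k^T.
\]
The set $Y(T_+)$ is convex. It contains $0$ and, in each coordinate, the ball of center $e/2$ and radius $1/2$. Since $R$ is archimedean, it spans $A(k^\varepsilon)^T$ over $\Qq$. By Lemma \ref{lem:convex}, $\Xi Y\to A(k^\varepsilon)$ is a quasi-isomorphism.

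On the other hand, $\Xi\ul{A(k^\varepsilon\oplus-)}$ is a projective resolution of $W\mapsto A(k^\varepsilon)\oplus W$. By Lemma \ref{lem:functors}, its colimit also maps quasi-isomorphically to $A(k^\varepsilon)$. The two maps are compatible, so the cone is acyclic.
\end{proof}

\subsection{Halving a cycle}

The vanishing of coinvariants does not force a representation to vanish. We need a functional equation as well. For $x\in H_nD(W)$ and an isometry $u:W\to V$, write $x[u]$ for the image of $x$ in $H_nD(V)$. If $W=W_1\oplus W_2$, we also write $x[u_1,u_2]$, where $u_j$ is the restriction of $u$ to $W_j$.

\begin{prop}\label{prop:half}
Let $u,u':W\to V$ be isometries with orthogonal images, and suppose that $\dim V>2\dim W$. Then
\begin{equation}\label{eq:even}
x[u]+x[-u]=x[u']+x[-u'].
\end{equation}
For any orthogonal decomposition $W=W_1\oplus W_2$, one also has
\begin{equation}\label{eq:odd}
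x[u_1,u_2]-x[u_1,u_2']=x[-u_1',u_2]-x[-u_1',u_2'].
\end{equation}
\end{prop}
\begin{proof}
Put $a=(u+u')/\sqrt2$ and $b=(u-u')/\sqrt2$. These are isometries with orthogonal images. Choose a unit vector $f\in V$ orthogonal to both images. For $g,h\in U(W)$, define linear maps $W\oplus ke\to V\oplus ke$ by
\[
\lambda_g(w+pe)=\frac{agw}{\sqrt2}+p\,\frac{e+f}2,\qquad
\mu_h(w+pe)=\frac{bhw}{\sqrt2}+p\,\frac{e-f}2 .
\]
Each of them multiplies by $1/2$ both the inner product and the linear form $\langle\cdot,e\rangle$. Their images are orthogonal. By \eqref{eq:N}, the formula $(v,v')\mapsto\lambda_gv+\mu_hv'$ therefore defines compatible maps of $\Gamma$-sets
\[
N(W)\times N(W)\to N(V),\qquad\ul{A(W)}\times\ul{A(W)}\to\ul{A(V)}.
\]
By ($\Gamma$4), the cone of $\Xi(N(W)\times N(W))\to\Xi(\ul{A(W)}\times\ul{A(W)})$ has homology $H_\bullet D(W)\oplus H_\bullet D(W)$, and the diagonal induces $x\mapsto(x,x)$. Now $\lambda_g+\mu_h$ fixes $e$ and restricts on $W$ to the isometry $(ag+bh)/\sqrt2$. Hence
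\[
\phi(g,h):=x\big[(ag+bh)/\sqrt2\,\big]=(\lambda_g)_*x+(\mu_h)_*x .
\]
It follows that $\phi(1,1)+\phi(g,h)=\phi(g,1)+\phi(1,h)$. The choice $g=h=-1$ gives \eqref{eq:even}. The choice $g=(-1)\oplus1$, $h=1\oplus(-1)$ gives \eqref{eq:odd}.
\end{proof}

\subsection{Stability}

Set $d_{-1}=0$ and $d_n=3d_{n-1}+7$. Then $d_n=\frac72(3^{n+1}-1)$, and in particular $d_{n+2}<100\cdot3^n$.

\begin{theorem}\label{thm:vanish}
If $\dim V\geq d_n$, then $H_nD(V)=0$.
\end{theorem}
\begin{proof}
We argue by induction on $n\geq0$. Put $F^\varepsilon=H_nD^\varepsilon$ and $r=d_{n-1}+2$. Note that $r\geq n+2$ and $d_n=3r+1$.

\emph{Step 1: if $\dim W>r$, then $F^\varepsilon(W)$ is the colimit of $F^\varepsilon$ over the poset $\mathbf P$ of subspaces $W'\neq W$ of $W$.} If $\dim E<\dim W$, the restriction of $\Qq[\Hil(E,-)]$ to $\mathbf P$ is a sum of representable functors, one for each isometry $E\to W$. Since $\dim W>n+2$, Proposition \ref{prop:coinv} shows that $\hocolim_{\mathbf P}D_j^\varepsilon\to D_j^\varepsilon(W)$ is a quasi-isomorphism for $j\leq n+1$. Thus $H_n(\hocolim_{\mathbf P}D^\varepsilon)\cong F^\varepsilon(W)$.

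Consider a functor on $\mathbf P$ supported at one subspace $W'$, of codimension $c$. Its $p$-th homology is its value at $W'$ tensored with the reduced homology $\widetilde H_{p-1}$ of the Tits building of $W/W'$. By the Solomon--Tits theorem \cite{Qui}, this vanishes unless $p=c-1$. For $q<n$, the functor $H_qD^\varepsilon$ is supported in dimensions $<d_q$ by induction. Filtering it by dimension, we get
\[
H_p(\mathbf P;H_qD^\varepsilon)=0\qquad\text{for }p<\dim W-d_q .
\]
This covers all $p\leq n+1-q$, because $d_q+n+1-q\leq r$. The claim follows from \eqref{eq:ss}.

\emph{Step 2: a vanishing criterion.} By Step 1, $F^\varepsilon$ is generated by its values on spaces of dimension $\leq r$. Suppose given a vector space $B$ and linear maps $\psi_W:F^\varepsilon(W)\to B$, for $\dim W\leq r$, compatible with all isometries. We claim that they are zero. Indeed, Step 1 extends them to all $W$, one dimension at a time, so they factor through $H_0(\Hil;F^\varepsilon)$. In the spectral sequence \eqref{eq:ss} of $\hocolim_\Hil D^\varepsilon$, the rows $q<n$ vanish by induction and Lemma \ref{lem:functors}(1). So $H_0(\Hil;F^\varepsilon)=H_n(\hocolim_\Hil D^\varepsilon)$, which is zero by Proposition \ref{prop:coinv}.

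From now on, $\dim V\geq3r+1$.

\emph{Step 3: the element $-1\in U(V)$ acts on $H_nD(V)$ as multiplication by $-1$.} Let $\dim W\leq r$ and $x\in F^0(W)$. Given two isometries $W\to V$, there is a third one whose image is orthogonal to both of theirs. By \eqref{eq:even}, the element
\[
\psi_W(x)=x[u]+x[-u]
\]
is independent of $u:W\to V$. So the maps $\psi_W$ are compatible with isometries, and they vanish by Step 2. The elements $x[u]$ generate $H_nD(V)$, which proves the claim.

\emph{Step 4: reflections act trivially on $H_nD(V)$.} Let $\ell\in V$ be a unit vector, $\dim W\leq r$ and $x\in F^1(W)=H_nD(k\oplus W)$. Let $u,u':W\to\ell^\perp$ be isometries with orthogonal images. As $\dim V>2r+2$, we can choose a unit vector $\ell'\in\ell^\perp$ orthogonal to both images, and apply \eqref{eq:odd} to $(\pm\ell,u)$ and $(\ell',u')$. This gives
\[
x[\ell,u]-x[\ell,u']=x[-\ell',u]-x[-\ell',u']=x[-\ell,u]-x[-\ell,u'].
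\]
Since $\dim\ell^\perp\geq3r$, it follows as in Step 3 that $\psi_W(x)=x[\ell,u]-x[-\ell,u]$ is independent of $u:W\to\ell^\perp$. So it is zero by Step 2. The elements $x[\ell,u]$ generate $F^1(\ell^\perp)=H_nD(V)$, hence the reflection in $\ell$ acts trivially.

Since $-1$ is a product of reflections, Steps 3 and 4 imply that $H_nD(V)=0$.
\end{proof}

\begin{cor}\label{cor:stable}
If $\dim V\geq d_m$, the cone of $C(V)\to\hocolim_\Hil C$ has no homology in degrees $\leq m$.
\end{cor}
\begin{proof}
By Proposition \ref{prop:step} and Theorem \ref{thm:vanish}, the functor $H_jC$ inverts isometries between spaces of dimension $\geq d_{j+1}$. Lemma \ref{lem:functors}(3) and \eqref{eq:ss} then prove the statement for any sufficiently large $V''\supset V$. The same two results show that $C(V'')/C(V)$ has no homology in degrees $\leq m$.
\end{proof}

\section{Determination of $H^n$}

We now compute the two terms of $\hocolim_\Hil C$, and deduce the remaining results of the introduction.

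\subsection{Projections and $K$-theory}

\begin{prop}\label{prop:K}
For $n\geq1$, $H_n(\hocolim_\Hil\Xi M)\cong K_n^U(k)$. The invariant elements $[1_{k^m}]\in\Xi_0M(k^m)$ induce a map $H_n(U(k);\Qq)\to K_n^U(k)$ that is left inverse to the Hurewicz map.
\end{prop}
\begin{proof}
The complex $\hocolim_V\Qq[M(V)(T_+)]$ is the chain complex of the category $\mathbf K(T_+)$ of Hilbert spaces with a family $(P_t)_{t\in T}$ of mutually orthogonal projections. The objects with $\sum_{t\in T}P_t=1$ form a full subgroupoid. Its inclusion has a right adjoint, given by the image of $\sum_{t\in T} P_t$. Hence the nerve of $\mathbf K(T_+)$ is equivalent to $(\coprod_mBU_m(k))^T$.

So $\mathbf K$ is a $\Gamma$-space in the sense of Segal, whose addition is the orthogonal sum. By the group completion theorem \cite{Seg,MS}, the infinite loop space of its spectrum is $\mathbb Z\times BU(k)^+$. The first assertion follows from ($\Gamma$2). Under this identification, the inclusion of $\Xi_0$ induces the canonical map from the homology of the infinite loop space to that of the spectrum. Its composite with the Hurewicz map is the stable Hurewicz isomorphism.
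\end{proof}

\subsection{Operators and differential forms}

\begin{lem}\label{lem:tensor}
The homology of $\Hil$ with coefficients in $V\mapsto V\otimes_\Qq V$ is concentrated in degree $0$, and the inner product identifies it with $k$.
\end{lem}
\begin{proof}
For a functor $B$ of two pointed sets, let $\Theta B$ be the total complex obtained by applying $\Xi$ in both variables. If $B(*,*)=0$, then $B=B'\oplus B''\oplus B'''$, where $B'=B(-,*)$, $B''=B(*,-)$, and $B'''$ is reduced in each variable. By ($\Gamma$3), $\Theta B\simeq\Theta B'''$. If moreover $\Xi B'$ is acyclic, then $\Theta(B^{\otimes j})$ is acyclic for $j\geq2$. Indeed, a summand of $B^{\otimes j}$ either has two factors that are reduced in the same variable, or is isomorphic to $B'\otimes B''$.

Let $L(T_+,T'_+)$ be the additive monoid of positive semidefinite matrices indexed by $T\sqcup T'$. Its group completion $E(T_+,T'_+)$ is the space of all hermitian matrices. The $\Gamma$-module $E'$ is a summand of $T_+\mapsto k\otimes\Qq^T\otimes\Qq^T$, so $\Xi E'$ is acyclic. By Lemma \ref{lem:convex}, so is $\Xi L(-,*)$. The preceding remark lets us apply Lemma \ref{lem:monoid}, and we obtain
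\[
\Theta\widetilde\Qq[L]\simeq\Theta E\simeq\Theta\big(k\otimes\Qq^T\otimes\Qq^{T'}\big)\simeq k .
\]
By \eqref{eq:gram}, $\Xi\ul V\otimes\Xi\ul V$ is a projective resolution of $V\otimes_\Qq V$, and its colimit is $\Theta(\widetilde\Qq[L]''')$. The resulting map to $k$ takes the off-diagonal entry of a $2\times2$ Gram matrix.
\end{proof}

\begin{prop}\label{prop:forms}
Send a chain $V_0\xleftarrow{g_1}\cdots\xleftarrow{g_n}V_n$, with coefficient $a\in\Herm(V_n)$, to the form $\tr(a(g_1\cdots g_n)^*\,dg_1\wedge\dots\wedge dg_n)$, computed in fixed orthonormal bases. This induces an isomorphism $H_n(\Hil;\Herm)\cong i^n\Omega_R^n$.
\end{prop}
\begin{proof}
For a $k$-bimodule $B$, put $F_B(V)=V\otimes_kB\otimes_kV^\vee$. This is the space of square matrices over $B$, on which isometries act by $a\mapsto gag^*$. Since $g^*g=1$, the formula
\[
(g_1,\dots,g_n;a)\mapsto\tr\big(a(g_1\cdots g_n)^*\otimes g_1\otimes\dots\otimes g_n\big),
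\]
where $\tr$ is the generalized trace \cite[Sec.~1.2]{Lod}, commutes with all face maps. It gives a morphism of $\delta$-functors from $H_\bullet(\Hil;F_B)$ to the Hochschild homology $HH_\bullet(k/\Qq;B)$. If $B=k\otimes_\Qq k$, then $F_B(V)\cong V\otimes_\Qq V$, and the morphism is an isomorphism by Lemma \ref{lem:tensor}. So it is an isomorphism for all free $B$, and by dimension shifting for all $B$.

Take $B=k$. The Hochschild--Kostant--Rosenberg theorem \cite[Sec.~3.4]{Lod} gives $H_n(\Hil;\End)\cong\Omega^n_k$. As $\End=\Herm\oplus\,i\Herm$, the group $H_n(\Hil;\Herm)$ is identified with a subgroup $J$ such that $\Omega_k^n=J\oplus iJ$. Antisymmetrized cycles of $U_1(k)$ show that $J$ contains $c\,d\log u_1\wedge\dots\wedge d\log u_n$, for $c\in R$ and $u_j\in U_1(k)$. If $u=(1+it)/(1-it)$ with $t\in R$, then $d\log u=2i\,dt/(1+t^2)$. So $J\supset i^n\Omega_R^n$, and equality follows.
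\end{proof}

\subsection{The exact sequence and the regulators}

\begin{proof}[Proof of Theorem \ref{thm:main}]
The complex $\Xi\ul{\Herm(V)}$ has no homology in positive degrees. Since $n\geq1$ and $\dim V\geq d_{n+2}$, Proposition \ref{prop:M} and Corollary \ref{cor:stable} give
\[
G_n(V)\cong H_{n+1}C(V)\cong H_{n+1}(\hocolim_\Hil C).
\]
The complex $\hocolim_\Hil C$ is quasi-isomorphic to the cone of the map $\hocolim_\Hil\Xi M\to\hocolim_\Hil\Herm$ induced by $[P]\mapsto P$. By Propositions \ref{prop:K} and \ref{prop:forms}, its long exact sequence has the required terms. To identify the map $K^U_n(k)\to i^n\Omega_R^n$, represent a class by a cycle of some $U_m(k)$ with coefficient $[1_{k^m}]$, using Proposition \ref{prop:K}. The formula of Proposition \ref{prop:forms} with $a=1$ is \eqref{eq:dennis}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:main}]
(1) Here $\Omega^j_R=0$ for $j\geq1$, so $G_n(V)\cong K_n^U(\Qb)$. By the spectral theorem, the commutator subgroup of $U(k)$ is $SU(k)$. Hence $K_1^U(k)=U_1(k)\otimes\Qq=(k^\times\otimes\Qq)^\theta$, which is infinite-dimensional. For $n\geq2$, the spaces $K^U_n(k)$ and $K_n(k)\otimes\Qq$ are the primitive parts of the rational homology of $SU(k)$ and $SL(k)$.

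We use a theorem of Borel and Yang \cite{BY}: if $\mathbf G$ is a connected, simply connected, absolutely almost simple group over a number field $F$, the map
\[
H^\bullet_{\mathrm{cont}}(\mathbf G(F\otimes\Rr);\Rr)\to H^\bullet(\mathbf G(F);\Rr)
\]
is an isomorphism. Apply it to $SU_m$ over $F\subset R$ and to $SL_m$ over $F(i)$. The continuous cohomology of $SL_m(\Cc)$ is an exterior algebra on generators of degrees $3,5,\dots,2m-1$. At a real place of $F$, the group $SU_m$ is compact, and $\theta$ is the Cartan involution of $SL_m(\Cc)$, which negates these generators. At a complex place, $SU_m$ becomes the diagonal in $SL_m(\Cc)^2$, and $\theta$ exchanges the factors. So the primitive homology of $SU_m(F)$ is the $\theta$-invariant part of that of $SL_m(F(i))$. It has one generator in each of the degrees $3,\dots,2m-1$ for each complex place of $F$.

Passing to the limit gives $K^U_n(\Qb)\cong(K_n(\Qb)\otimes\Qq)^\theta$, and this vanishes for even $n$. The number of complex places of $F$ is unbounded, and finite extensions induce injections in rational $K$-theory. So the dimension is infinite for odd $n$. Finally, the regulators are jointly injective on the rational $K$-groups of a number field in odd degrees $n\geq3$, by Borel's theorem \cite{Bor}.

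(2) The Dennis trace lifts to negative cyclic homology \cite[Sec.~8.4]{Lod}, so its values are closed forms. These have infinite codimension in $i^{n+1}\Omega^{n+1}_\Rr$, because $\Rr$ has infinite transcendence degree. Hence $G_n(V)$ is infinite-dimensional. Moreover $K_n(\Qb)\to K_n(\Cc)$ is injective, since every finitely generated $\Qb$-subalgebra of $\Cc$ retracts onto $\Qb$. By (1) and naturality, $G_n(\Qb{}^{\,d})\to G_n(\Cc^d)$ is injective, and its dual is surjective.
\end{proof}

\subsection{Interpretation: A chain rule for determinants}\label{sec:det}

Let $k=\Qb$ and $\dim V\geq300$. Choose a unit vector $\omega_W$ in the top exterior power of each subspace $W\subset V$, with $\omega_0=1$. If $W$ is stable under the projections of $X$, define $u(X,W)\in U_1(k)/\{\pm1\}$ by
\[
\bigwedge_{P\in X}\omega_{PW}=u(X,W)\,\omega_W .
\]
Let $\chi:U_1(k)\to\Rr$ be a nonzero homomorphism, for instance $\chi(u)=\log|\sigma u|$ for an embedding $\sigma:\Qb\to\Cc$ that does not commute with conjugation. Denoting by $W_\lambda$ the eigenspaces of $\rho$, put
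\begin{equation}
f_\chi[X](\rho)=\sum_{\lambda>0}\lambda^\alpha\,\chi\big(u(X,W_\lambda)\big).
\end{equation}
Since $u(XY,W)=u(X,W)\prod_{P\in X}u(Y,PW)$, this functional satisfies the chain rule
\[
f_\chi[XY]=f_\chi[X]+X.f_\chi[Y].
\]
Unlike Shannon entropy, it is not the change under conditioning of any function of the state.

To see this, define $c(W_1,W_2)=\chi(u)$ for orthogonal subspaces, where $\omega_{W_1}\wedge\omega_{W_2}=u\,\omega_{W_1\oplus W_2}$. This is a $1$-cocycle on $\Xi M(V)$. If $f_\chi$ were a coboundary, evaluation on projections would show that $c$ is one too. Now make such choices in all Hilbert spaces. Then $c$ extends to a cocycle on $\hocolim_\Hil\Xi M$, whose value on an isometry $g$ with coefficient $W$ is $\chi(g\omega_W/\omega_{gW})$, up to a fixed sign. The extension restricts to $\pm\chi\circ\det$ on $U_m(k)$, so it is nonzero on $K^U_1(k)\cong G_1(V)$. Thus $c$ is not a coboundary.

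\subsection{Borel cocycles}

In this section $k=\Cc$, and all complexes are tensored with $\Rr$. We transfer the algebraic results to Borel cochains by a selection argument.

``Definable'' refers to the real exponential field, which is o-minimal \cite{Wil}. Definable sets and maps are Borel, and definable surjections have definable sections \cite[Ch.~3 and 6]{vdD}. Consider vector spaces whose basis is a countable disjoint union of definable sets. Call a linear map between them \emph{tame} if the basis can be cut into countably many definable pieces, on each of which the map has the form $y\mapsto\sum_{j=1}^lc_j(y)[g_j(y)]$ with $c_j$ and $g_j$ definable. Tame maps are stable under composition, and they pull Borel functions back to Borel functions.

A \emph{tame complex} is the image of a tame idempotent chain map $\epsilon$ on a complex with tame differential. Its Borel cochains are the linear forms $\varphi$ such that $\varphi\epsilon$ is Borel on the basis. We write $\HB^\bullet$ for their cohomology. The complexes and maps in the proofs of Theorem \ref{thm:context} and Proposition \ref{prop:M}, and in the statement of Corollary \ref{cor:stable}, are tame: they are given by semialgebraic formulas and by $\lambda\mapsto\lambda^\alpha$.

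\begin{lem}\label{lem:tame}
If a tame complex has $H_j=0$ for $j\leq m$, then it has $\HB^j=0$ for $j\leq m$. In particular, tame quasi-isomorphisms induce isomorphisms on $\HB^\bullet$.
\end{lem}
\begin{proof}
We construct tame maps $s_j$, for $j\leq m$, with values in the image of $\epsilon$ and such that $\partial s_j+s_{j-1}\partial=\epsilon$. Given $s_{j-1}$ and a basis element $y$ of degree $j$, the chain $z(y)=\epsilon y-s_{j-1}\partial y$ is a cycle in the image of $\epsilon$, hence a boundary. Work on one of the pieces where $z$ has the form above. The set of $y$ for which $z(y)$ bounds a combination of at most $l$ basis elements, taken from the first $l$ definable sets, is definable. These sets exhaust the piece as $l$ grows. On their successive differences we choose such a combination definably, and apply $\epsilon$ to obtain $s_jy$. A Borel $j$-cocycle $\varphi$ is then the coboundary of $\varphi s_{j-1}$. The last assertion follows by taking cones.
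\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:borel}]
We use two facts about a Lie group with trivial real coefficients. Its Borel and continuous cohomologies agree \cite[Thm.~A]{AM}. If it has the form $A\rtimes G$, with $A$ a real vector space and $G$ compact, van Est's theorem identifies them with $(\Lambda^\bullet A^\vee)^G$. A subscript $hG$ denotes the homotopy colimit over the discrete group $G$.

First we claim that
\begin{equation}\label{eq:vanest}
\HB^\bullet\big((\Xi\ul A)_{hG}\big)=(A^\vee)^G,\quad\text{concentrated in degree }0 .
\end{equation}
The diagonal of the bisimplicial set $G^p\times A^q$ is the nerve of $A\rtimes G$, and the Eilenberg--Zilber map is tame. So the Borel cohomology of the associated double complex is $(\Lambda^\bullet A^\vee)^G$. Invariant alternating forms, placed in bidegree $(0,q)$, are cocycles. They are independent in cohomology, even after restriction to $A$, so they represent all the classes. The Eulerian idempotent kills alternating cochains for $q\neq1$. This proves \eqref{eq:vanest}.

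Now take $G=U(V)$ and $d=\dim V$. Each set $M(V)(T_+)$ is a finite union of orbits $G/G'$ with $G'$ compact. By Shapiro's lemma and Lemma \ref{lem:tame}, $\Rr[G/G']_{hG}$ has the Borel cohomology of $G'$, namely $\Rr$ in degree $0$. Hence $\HB^\bullet((\Xi M(V))_{hG})$ is dual to the homology of $\Xi(M(V)/G)$. Orbits are classified by ranks, so
\[
\Qq[M(V)(T_+)/G]=\mathrm{Sym}^d(\Qq\oplus\Qq^T).
\]
By ($\Gamma$3), this cohomology is a line in degree $0$, spanned by the rank. The rank is the restriction of the trace, which spans $(\Herm(V)^\vee)^G$. Comparing with \eqref{eq:vanest}, we get $\HB^\bullet(C(V)_{hG})=0$.

By Corollary \ref{cor:stable} and Lemma \ref{lem:tame}, the map $\HB^j(\hocolim_\Hil C)\to\HB^j(C(V))$ is surjective for $j\leq n+1$. It factors through $\HB^j(C(V)_{hG})$, so $\HB^j(C(V))=0$ in these degrees. Therefore
\[
\HB^n(\Sinf,\sh F_\alpha)\cong\HB^n(\Xi M(V))\cong\HB^n\big(\Xi\ul{\Herm(V)}\big).
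\]
We conclude by \eqref{eq:vanest} for the trivial group. In degree $0$, formula \eqref{eq:aug} turns the linear form $\tr(a\,\cdot)$ into the function $\tr(a\rho^\alpha)$.
\end{proof}

\section{Final remarks}

Within a single context, the information complex of Section \ref{sec:contexts} has no higher homology. All the classes found here therefore come from the way in which incompatible measurements overlap. Theorem \ref{thm:main} says that these overlaps remember the kernel and the cokernel of the Dennis trace, although no group appears in the definition of information cohomology. We leave three questions open.
\begin{enumerate}
\item The bound $100\cdot3^n$ comes from the room needed to halve a cycle, and we do not expect it to be optimal. Is there a bound linear in $n$, and what are the groups in small dimensions?
\item Over $\Cc$ we have treated arbitrary cochains and jointly Borel cochains. We have not computed the intermediate theory, in which cochains are measurable in the state and arbitrary in the observables.
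\item The obstructions of \cite{AMB} use integer coefficients and relative groups. What are the integral versions of $G_n(V)$, and how do these obstructions appear in them?
\end{enumerate}

\appendix
\section{$\Gamma$-modules}

\subsection{General results}

A \emph{$\Gamma$-module} is a functor $F$ from finite pointed sets to rational vector spaces. It is \emph{reduced} if $F(*)=0$. Evaluating $F$ on the simplicial circle gives a complex with $F(\{1,\dots,q\}_+)$ in degree $q$. The first Eulerian idempotents $e_q^{(1)}\in\Qq[\Sigma_q]$ commute with its differential \cite[Sec.~4.5 and 6.4]{Lod}. One has $e_1^{(1)}=1$, and $e_q^{(1)}$ is orthogonal to the antisymmetrizer for $q\neq1$. The \emph{Harrison complex} is
\[
\Xi_jF:=e^{(1)}_{j+1}F(\{1,\dots,j+1\}_+),\qquad j\geq0.
\]
We call $F$ acyclic if $\Xi F$ is acyclic.

A \emph{$\Gamma$-set} is a functor $Y$ from finite pointed sets to pointed sets with $Y(*)=*$. We write $\widetilde\Qq[Y]=\Qq[Y]/\Qq[*]$ and $\Xi Y=\Xi\widetilde\Qq[Y]$. For a rational vector space $A$, we denote by $\ul A$ the $\Gamma$-\emph{set} $T_+\mapsto A^T$, on which maps act by summing over fibers. The following properties are used throughout.
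\begin{enumerate}
\item[($\Gamma$1)] The functor $\Xi$ is exact and commutes with colimits. The space $\Xi_jF$ is a natural direct summand of $F(\{1,\dots,j+1\}_+)$.
\item[($\Gamma$2)] (Pirashvili \cite{Pir}.) The complex $\Xi F$ computes the stable homotopy $\colim_m\pi_{\bullet+m}F(S^m)$. Both are models of the derived tensor product of $F$ with the contravariant functor of pointed maps to $\Qq$. Consequently $\Xi$, applied to the rational chains of a $\Gamma$-space, computes the rational homotopy of its spectrum.
\item[($\Gamma$3)] Constant $\Gamma$-modules and tensor products of two reduced $\Gamma$-modules are acyclic. The $\Gamma$-\emph{module} $T_+\mapsto A^T$ has homology $A$, in degree $0$.
\item[($\Gamma$4)] For $\Gamma$-sets $Y$ and $Y'$, the map $\Xi Y\oplus\Xi Y'\to\Xi(Y\times Y')$ is a quasi-isomorphism.
\end{enumerate}
Property ($\Gamma$3) follows from ($\Gamma$2), since $F(S^m)$ vanishes in simplicial degrees $<m$ when $F$ is reduced. Property ($\Gamma$4) follows from ($\Gamma$3), since the cokernel comes from $\widetilde\Qq[Y]\otimes\widetilde\Qq[Y']$.

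\subsection{Monoids and convex sets}

\begin{lem}\label{lem:monoid}
Let $\Theta$ be an exact functor from diagrams of rational vector spaces, of a fixed shape, to chain complexes. Let $L$ be a diagram of commutative monoids whose group completion $E$ is a diagram of rational vector spaces. If $\Theta(\widetilde\Qq[L]^{\otimes j})$ and $\Theta(E^{\otimes j})$ are acyclic for all $j\geq2$, then $\Theta\widetilde\Qq[L]\to\Theta E$ is a quasi-isomorphism.
\end{lem}
\begin{proof}
The algebra $\Qq[E]$ is a localization of $\Qq[L]$, so $H_j(L;\Qq)=H_j(E;\Qq)=\Lambda^jE$. Augmenting the normalized bar complex of $L$ gives a complex
\[
\cdots\to\widetilde\Qq[L]^{\otimes3}\to\widetilde\Qq[L]^{\otimes2}\to\widetilde\Qq[L]\to E\to0
\]
whose homology consists of the $\Lambda^jE$ with $j\geq2$. These are summands of the $E^{\otimes j}$, so applying $\Theta$ gives an acyclic total complex. All of its columns are acyclic except possibly the last two, which proves the lemma.
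\end{proof}

\begin{lem}\label{lem:convex}
Let $E$ be a reduced $\Gamma$-module and $Y\subset E$ a sub-$\Gamma$-set. Suppose that each $Y(T_+)$ is stable under rational convex combinations and spans $E(T_+)$. Then $\Xi Y\to\Xi E$ is a quasi-isomorphism. In particular, $\Xi\ul A\to A$ is a quasi-isomorphism for every rational vector space $A$.
\end{lem}
\begin{proof}
Let $h:Y\to Y$ be $y\mapsto y/2$. The midpoint map $Y\times Y\to Y$ is the identity on the diagonal and equals $h$ on each axis. By ($\Gamma$4), $2h_*=1$ on the homology of $\Xi Y$, so $h_*$ is invertible. Each inclusion $2^mY\subset2^{m+1}Y$ is isomorphic to $h$. Hence $\Xi Y\to\Xi L$ is a quasi-isomorphism, where $L=\bigcup_m2^mY$. This union is a diagram of monoids with group completion $E$, and Lemma \ref{lem:monoid} applies by ($\Gamma$3).
\end{proof}

\begin{thebibliography}{LKS26}

\bibitem[AMB12]{AMB} S.~Abramsky, S.~Mansfield and R.~S.~Barbosa. The cohomology of non-locality and contextuality. \emph{EPTCS} 95 (2012), 1--14.

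\bibitem[AM13]{AM} T.~Austin and C.~C.~Moore. Continuity properties of measurable group cohomology. \emph{Math. Ann.} 356 (2013), 885--937.

\bibitem[Bau19]{Bau} P.~Baudot. The Poincar\'e--Boltzmann machine: from statistical physics to machine learning and back. arXiv:1907.06486.

\bibitem[BB15]{BB} P.~Baudot and D.~Bennequin. The homological nature of entropy. \emph{Entropy} 17 (2015), 3253--3318.

\bibitem[Bor74]{Bor} A.~Borel. Stable real cohomology of arithmetic groups. \emph{Ann. Sci. \'Ecole Norm. Sup.} 7 (1974), 235--272.

\bibitem[BY94]{BY} A.~Borel and J.~Yang. The rank conjecture for number fields. \emph{Math. Res. Lett.} 1 (1994), 689--699.

\bibitem[Cat88]{Cat} J.-L.~Cathelineau. Sur l'homologie de $SL_2$ \`a coefficients dans l'action adjointe. \emph{Math. Scand.} 63 (1988), 51--86.

\bibitem[dSB18]{dSB} N.~de Silva and R.~S.~Barbosa. Contextuality and noncommutative geometry in quantum mechanics. arXiv:1806.02840.

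\bibitem[Dja12]{Dja} A.~Djament. Sur l'homologie des groupes unitaires \`a coefficients polynomiaux. \emph{J. K-Theory} 10 (2012), 87--139.

\bibitem[DV10]{DV} A.~Djament and C.~Vespa. Sur l'homologie des groupes orthogonaux et symplectiques \`a coefficients tordus. \emph{Ann. Sci. \'Ecole Norm. Sup.} 43 (2010), 395--459.

\bibitem[DF19]{DF} A.~D\"oring and M.~Frembs. Contextuality and the fundamental theorems of quantum mechanics. arXiv:1910.09591.

\bibitem[vdD98]{vdD} L.~van den Dries. \emph{Tame Topology and O-minimal Structures}. Cambridge University Press, 1998.

\bibitem[Dub23]{Dub} H.~Dub\'e. \emph{On the Structure of Information Cohomology}. Ph.D. thesis, University of Toronto, 2023.

\bibitem[DS90]{DS} J.~L.~Dupont and C.-H.~Sah. Homology of Euclidean groups of motions made discrete and Euclidean scissors congruences. \emph{Acta Math.} 164 (1990), 1--27.

\bibitem[Gle57]{Gle} A.~M.~Gleason. Measures on the closed subspaces of a Hilbert space. \emph{J. Math. Mech.} 6 (1957), 885--893.

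\bibitem[Gon05]{Gon} A.~B.~Goncharov. Polylogarithms, regulators, and Arakelov motivic complexes. \emph{J. Amer. Math. Soc.} 18 (2005), 1--60.

\bibitem[GS75]{GS} S.~Gudder and D.~Strawther. Orthogonally additive and orthogonally increasing functions on vector spaces. \emph{Pacific J. Math.} 58 (1975), 427--436.

\bibitem[LKS26]{LKS} V.~A.~Lazovskiy, V.~B.~Kazantsev and S.~V.~Stasenko. Moment classes in information cohomology: injectivity into functional coefficients. arXiv:2611.41289.

\bibitem[Lod98]{Lod} J.-L.~Loday. \emph{Cyclic Homology}. Second edition, Springer, 1998.

\bibitem[MS76]{MS} D.~McDuff and G.~Segal. Homology fibrations and the ``group-completion'' theorem. \emph{Invent. Math.} 31 (1976), 279--284.

\bibitem[OS19]{OS} C.~Okay and D.~Sheinbaum. Classifying space for quantum contextuality. arXiv:1905.07723.

\bibitem[Pir00]{Pir} T.~Pirashvili. Hodge decomposition for higher order Hochschild homology. \emph{Ann. Sci. \'Ecole Norm. Sup.} 33 (2000), 151--179.

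\bibitem[Put15]{Put} A.~Putman. Stability in the homology of congruence subgroups. \emph{Invent. Math.} 202 (2015), 987--1027.

\bibitem[Qui73]{Qui} D.~Quillen. Finite generation of the groups $K_i$ of rings of algebraic integers. In \emph{Lecture Notes in Math.} 341, Springer, 1973, 179--198.

\bibitem[Rou16]{Rou} F.~Roumen. Cohomology of effect algebras. arXiv:1602.00567.

\bibitem[Seg74]{Seg} G.~Segal. Categories and cohomology theories. \emph{Topology} 13 (1974), 293--312.

\bibitem[Vig20]{Vig} J.~P.~Vigneaux. Information structures and their cohomology. \emph{Theory Appl. Categ.} 35 (2020), 1476--1529. arXiv:1709.07807.

\bibitem[Wil96]{Wil} A.~J.~Wilkie. Model completeness results for expansions of the ordered field of real numbers by restricted Pfaffian functions and the exponential function. \emph{J. Amer. Math. Soc.} 9 (1996), 1051--1094.

\end{thebibliography}

\end{document}
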